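\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,mathtools,amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ket}[1]{\lvert #1\rangle}

\title{\textbf{Exact dynamical correlations\\ of the open Haldane--Shastry chain}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The time-dependent spin correlation function of the periodic Haldane--Shastry chain was found by Haldane and Zirnbauer in 1993. For the open chain, whose sites are the zeros of a Jacobi polynomial $P_N^{(a,b)}$, exact results have been limited to equal times.

We compute the ground-state dynamical correlation function of the open spin-1/2 chain for all sites, times and boundary parameters, together with its multi-spin generalisation. For the semi-infinite chain the answer is a double integral built from Bessel functions. From it we prove the scaling form predicted by boundary conformal field theory, with exact amplitudes. In real time we find an oscillating term of order $t^{-(a+3)/2}$, which for equally spaced sites decays more slowly than the conformal term $t^{-2}$. The Polychronakos--Frahm chain is included as a limit.
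\end{abstract}

\tableofcontents

\section{Introduction}

Field theory makes detailed predictions for the dynamics of a critical antiferromagnet near an open end. They are hard to derive from a lattice hamiltonian, since a local spin operator usually creates states with arbitrarily many excitations. For periodic boundary conditions the Haldane--Shastry chain \cite{Hal88,Sha88} is a well-known exception. We study its open version \cite{SA94,BPS95,BFG16},
\begin{equation}\label{eq:H}
H=\sum_{i<j}^N\biggl(\frac{1}{4\sin^2[(\theta_i-\theta_j)/2]}+\frac{1}{4\sin^2[(\theta_i+\theta_j)/2]}\biggr)(P_{ij}-1)\,.
\end{equation}
Here $P_{ij}$ exchanges two spins $1/2$, and $0<\theta_1<\dots<\theta_N<\pi$ solve $P_N^{(a,b)}(\cos\theta)=0$. The parameters $a,b>-1$ describe the two ends. For $a,b\in\{\pm1/2\}$ the sites are equally spaced, e.g.\ $\theta_j=\pi(j-1/2)/N$ when $a=b=-1/2$.

Our \textbf{goal} is to compute
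\begin{equation}\label{eq:G}
G_{ij}(t)\equiv\langle S_i^-(t)\,S_j^+\rangle\,,\qquad S^-_i(t)\equiv\E^{\I Ht}S^-_i\,\E^{-\I Ht}\,,
\end{equation}
in the lowest state with $M\leqslant N/2$ spins down. For $M=N/2$ this state is the singlet ground state, and \eqref{eq:G} determines all two-spin correlations by isotropy: $\langle\vec S_i(t)\cdot\vec S_j\rangle=\frac32\,G_{ij}(t)$. For $M<N/2$ it is one of the transverse correlations in a uniform magnetic field.

\medskip
\textbf{Background.} For the periodic chain, Haldane and Zirnbauer \cite{HZ93} expressed the analogue of \eqref{eq:G} as an integral over two spinon momenta. Jack polynomials and their duality soon gave similar formulas for the Calogero--Sutherland model \cite{Ha94,LPS95}. These computations use translation invariance, which reduces the position dependence of every form factor to a plane wave.

The open chain was introduced by Simons and Altshuler \cite{SA94}. Bernard, Pasquier and Serban \cite{BPS95} found its symmetries and highest-weight eigenvectors for equally spaced sites. Basu-Mallick, Finkel and Gonz\'alez-L\'opez \cite{BFG16} obtained the spectrum and ground state for general $a,b$. With correlation functions in mind, Serban \cite{Ser97} extended the duality to models with reflections; see also \cite{Mim01}. To the best of our knowledge, however, the correlation functions computed so far are all static. For the continuum model see \cite{FM98,NGK03}. For the chain, Tu and Sierra \cite{TS15} found $G_{ij}(0)$ at $a=b=-1/2$, and St\'ephan and Pollmann \cite{SP17} gave Pfaffian formulas for equal-time observables diagonal in the spin basis.

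There are two kinds of predictions for the dynamics. Boundary conformal field theory \cite{EA92} gives a scaling form for the staggered correlations, with decay $t^{-2}$ at the end of the chain; for the Heisenberg chain this is modified by logarithms \cite{SMM+22}. Beyond low energies, Eli\"ens, Ramos, Xavier and Pereira \cite{ERXP16} argued that integrable chains have a further power law, oscillating at the frequency of the band edge. For the isotropic nearest-neighbour chain they predict its exponent to be $2$ as well.

\medskip
\textbf{In this work} we determine \eqref{eq:G} exactly. The results are the following.
\begin{itemize}
\item For all $N,M,a,b$, the function $G_{ij}(t)$ is the explicit sum \eqref{eq:twopoint} of $M(M+1)/2$ terms. It is the simplest case of a formula, \eqref{eq:multi}, for $\langle S^-_{i_1}(t)\cdots S^-_{i_n}(t)\,S^+_{j_1}\cdots S^+_{j_n}\rangle$, which also contains all equal-time correlations and extends to the Polychronakos--Frahm chains.

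\item Let $\xi_1<\xi_2<\cdots$ be the positive zeros of the Bessel function $J_a$. If $N\to\infty$ with $M/N\to\rho\in(0,1/2]$ and $i,j$ fixed, then $G_{ij}(t/N^2)$ converges, locally uniformly in $t\in\mathbb C$, to
\begin{equation}\label{eq:main}
\mathcal G_{ij}(t)=4\!\!\iint\limits_{0<k_2<k_1<\rho}\!\!\frac{k_1k_2\,(k_1^2-k_2^2)\,\D k_1\D k_2}{\sqrt{(\rho^2-k_1^2)(\rho^2-k_2^2)}}\;
\frac{B_k(\xi_i)\,B_k(\xi_j)}{J_{a+1}(\xi_i)\,J_{a+1}(\xi_j)}\;\E^{-\I t(1/2-k_1^2-k_2^2)}\,,
\end{equation}
with two-spinon form factor
\begin{equation}\label{eq:B}
B_k(\xi)\equiv\int_0^\xi J_{a/2}(k_1r)\,J_{a/2}(k_2r)\,\frac{r\,\D r}{\sqrt{\xi^2-r^2}}\,.
\end{equation}

\item At $\rho=1/2$ and large real time, $\mathcal G_{ij}(t)$ is a sum of terms of order $t^{-2}$, $\E^{-\I t/4}\,t^{-(a+3)/2}$ and $\E^{-\I t/2}\,t^{-a-3}$, see \eqref{eq:longtime}. Thus the band-edge exponent varies continuously with the boundary parameter.

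\item At $\rho=1/2$ and large imaginary time, $\mathcal G_{ij}$ takes the conformal form \eqref{eq:conformal}, without logarithms and with an explicit amplitude for each site.
\end{itemize}

Here is an \textbf{outline}. Section~\ref{sec:chain} constructs the eigenvectors that we need and identifies the ground state. Section~\ref{sec:finite} derives the correlation functions at finite size, and Section~\ref{sec:semi} treats the semi-infinite chain. Two identities for Jacobi polynomials in several variables are proved in the appendices: one for norms (Appendix~\ref{app:norms}), and one for values at coinciding arguments (Appendix~\ref{app:diag}). The second takes over the role of translation invariance.

\section{Open Haldane--Shastry chain}\label{sec:chain}

We use the coordinates $x_j\equiv\sin^2(\theta_j/2)$ and the notation
\begin{equation}
\gamma\equiv\frac{a+b+2}{2}>0\,,\qquad \sigma(x,y)\equiv\frac{x+y}{2}-xy\,,\qquad \sigma(x)\equiv\sigma(x,x)\,,\qquad V(x,y)\equiv\frac{\sigma(x,y)}{(x-y)^2}\,.
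\end{equation}
Then $H=\sum_{i<j}V(x_i,x_j)(P_{ij}-1)$. The Jacobi operator and weight are
\begin{equation}
D_{\alpha,\beta}\equiv\sigma\,\partial^2+\tau_{\alpha,\beta}\,\partial\,,\qquad \tau_{\alpha,\beta}(x)\equiv\alpha+1-(\alpha+\beta+2)\,x\,,\qquad w_{\alpha,\beta}(x)\equiv x^\alpha(1-x)^\beta\,.
\end{equation}
The polynomial $p(x)\equiv\prod_j(x-x_j)$ obeys $D_{a,b}\,p=-N(N+a+b+1)\,p$. Evaluating this equation at a zero, and differentiating it, we get
\begin{equation}\label{eq:zeros}
\sigma(x_i)\,\frac{p''(x_i)}{p'(x_i)}=-\tau_{a,b}(x_i)\,,\qquad (D_{a+1,b+1}+\Lambda)\,p'=0\,,\qquad\Lambda\equiv(N-1)(N+2\gamma)\,.
\end{equation}
We will also use the elementary identities
\begin{equation}\label{eq:elem}
\sigma(x)+\sigma(y)-2\,\sigma(x,y)=-(x-y)^2\,,\qquad \frac{\sigma(x)}{(x-y)(x-z)}+\text{cyclic}=-1\,.
\end{equation}

\subsection{Formalism: Jacobi polynomials in several variables}\label{sec:formalism}

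Consider symmetric polynomials in $u_1,\dots,u_L$, with monomial basis $m_\lambda$. A partition $\nu\neq\lambda$ is \emph{lower} than $\lambda$ if $\nu_1+\dots+\nu_r\leqslant\lambda_1+\dots+\lambda_r$ for all $r$; the two weights may differ. Put $\Delta(u)\equiv\prod_{r<s}(u_r-u_s)$. For $\alpha,\beta>-1$ with $\alpha+\beta+1>0$, and $g\geqslant0$, define
\begin{equation}\label{eq:sp}
(f,f')\equiv\int_{1>u_1>\dots>u_L>0}f(u)\,f'(u)\,\Delta(u)^{2g}\prod_{r=1}^Lw_{\alpha,\beta}(u_r)\,\D u_r\,.
\end{equation}
The Jacobi polynomial $P_\lambda^{(\alpha,\beta,g)}=m_\lambda+\text{lower}$ is defined by orthogonality to all lower $m_\nu$. We take the following facts, for $g>0$, from the literature \cite{Opd89,vD99}.
\begin{itemize}
\item The $P^{(\alpha,\beta,g)}_\lambda$ are mutually orthogonal eigenfunctions of
\begin{equation}\label{eq:L}
\mathcal L^{(\alpha,\beta,g)}\equiv\sum_rD_{\alpha,\beta}(u_r)+2g\sum_{r\neq s}\frac{\sigma(u_r)}{u_r-u_s}\,\partial_{u_r}\,,
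\end{equation}
with eigenvalue $-\sum_r\lambda_r\bigl(\lambda_r+\alpha+\beta+1+2g(L-r)\bigr)$. Distinct comparable partitions have different eigenvalues. So $P^{(\alpha,\beta,g)}_\lambda$ is the only eigenfunction of the form $m_\lambda+\text{lower}$, and its coefficients are rational in $g$.

\item Set $\ell_r\equiv\lambda_r+g(L-r)$, and let $d$ run over the numbers $\ell_r-\ell_s$ and $\ell_r+\ell_s+\alpha+\beta+1$ with $r<s$. The squared norm is
\begin{equation}\label{eq:norm}
\bigl\|P_\lambda^{(\alpha,\beta,g)}\bigr\|^2=\prod_rh_{\alpha,\beta}(\ell_r)\prod_d\chi_g(d)\,,\qquad \chi_g(d)\equiv\frac{\Gamma(d+g)\,\Gamma(d-g+1)}{\Gamma(d)\,\Gamma(d+1)}\,,
\end{equation}
where
\begin{equation}
h_{\alpha,\beta}(\ell)\equiv\frac{\Gamma(\ell+1)\,\Gamma(\ell+\alpha+1)\,\Gamma(\ell+\beta+1)\,\Gamma(\ell+\alpha+\beta+1)}{\Gamma(2\ell+\alpha+\beta+1)\,\Gamma(2\ell+\alpha+\beta+2)}\,.
\end{equation}

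\item The value at the origin is $(-1)^{|\lambda|}\,\mathcal E(\lambda)/\mathcal E(0)\neq0$, where
\begin{equation}\label{eq:eval}
\mathcal E(\lambda)\equiv\prod_r\frac{\Gamma(\ell_r+\alpha+1)\,\Gamma(\ell_r+\alpha+\beta+1)}{\Gamma(2\ell_r+\alpha+\beta+1)}\prod_d\frac{\Gamma(d+g)}{\Gamma(d)}\,.
\end{equation}
\end{itemize}
Two families will occur, the first for magnons and the second for spinons:
\begin{equation}
P_\lambda\equiv P_\lambda^{(a+1,\,b+1,\,2)}\,,\qquad Q_\mu\equiv P_\mu^{(a/2,\,b/2,\,1/2)}\,.
\end{equation}
We denote the corresponding operators \eqref{eq:L} by $\mathcal L$ and $\widetilde{\mathcal L}$. Each norm is taken with the weight of its own family.

\subsection{Warm-up: one magnon}

The following identity is of the classical type studied in \cite{ABC+79}. For $\deg f\leqslant N-1$,
\begin{equation}\label{eq:one}
\sum_{j(\neq i)}V(x_i,x_j)\biggl(\frac{f(x_j)}{p'(x_j)}-\frac{f(x_i)}{p'(x_i)}\biggr)=-\frac{\bigl[(D_{a+1,b+1}+\Lambda)f\bigr](x_i)}{2\,p'(x_i)}\,.
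\end{equation}
To prove it, note that $V(x_i,z)f(z)/p(z)=O(z^{-2})$ at infinity, so its residues add up to zero. The simple poles give $\sum_{j(\neq i)}V(x_i,x_j)f(x_j)/p'(x_j)$. Since $\sigma(x_i,z)=\sigma(x_i)+\frac12\sigma'(x_i)(z-x_i)$, the triple pole at $x_i$ has residue
\begin{equation*}
\frac{1}{2p'}\Bigl[\sigma f''+\Bigl(\sigma'-\sigma\,\frac{p''}{p'}\Bigr)f'+c_i\,f\Bigr]_{z=x_i}\,,
\end{equation*}
with $c_i$ independent of $f$. By \eqref{eq:zeros} the coefficient of $f'$ is $\sigma'+\tau_{a,b}=\tau_{a+1,b+1}$. Thus \eqref{eq:one} holds up to a term $c_i'\,f(x_i)$. Both sides vanish for $f=p'$, so $c_i'=0$.

\subsection{Eigenvectors and scalar products}

Let $\ket I$ be the basis vector with spins down at $I\subset\{1,\dots,N\}$, and write $x_I$ for the corresponding coordinates. To a symmetric polynomial $f$ in $M$ variables we associate
\begin{equation}\label{eq:vec}
\ket f_M\equiv\sum_{\#I=M}\psi(I)\,f(x_I)\,\ket I\,,\qquad\psi(I)\equiv\frac{\Delta(x_I)^2}{\prod_{i\in I}p'(x_i)}\,.
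\end{equation}
The action of $H$ is found as for equally spaced sites \cite{BPS95}; see also Appendix~A of \cite{LS22} for the periodic chain. Suppose that $f$ has degree at most $N-2M+1$ in each variable, so that \eqref{eq:one} applies to each variable of $\Delta^2f$. For a wave function $\Psi$,
\begin{equation*}
(H\Psi)(I)=\sum_{i\in I}\sum_{j\notin I}V(x_i,x_j)\bigl(\Psi(I)|_{i\mapsto j}-\Psi(I)\bigr)\,.
\end{equation*}
Because $\Delta^2f$ vanishes at coinciding arguments, we can extend the inner sum to all $j\neq i$ if we add $\sum_{i\neq j\in I}V(x_i,x_j)\,\Psi(I)$. Hence $H$ acts on $\Delta^2f$ as
\begin{equation}\label{eq:conj}
-\frac12\sum_{r=1}^M\bigl(D_{a+1,b+1}(u_r)+\Lambda\bigr)+2\sum_{r<s}V(u_r,u_s)=\Delta^2\,\Bigl(E_M-\frac12\,\mathcal L\Bigr)\,\Delta^{-2}\,.
\end{equation}
The equality follows from the Leibniz rule. The terms without derivatives are constant by \eqref{eq:elem} and the linearity of $\tau_{a+1,b+1}$, and they add up to
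\begin{equation*}
E_M=-\frac{M\Lambda}{2}+(2\gamma+3)\binom M2+4\binom M3=\sum_{r=0}^{M-1}e(2r)\,,\qquad e(\ell)\equiv\frac{\ell\,(\ell+2\gamma+1)-\Lambda}{2}\,.
\end{equation*}
We conclude that for $\lambda_1\leqslant N-2M+1$
\begin{equation}\label{eq:eig}
H\,\ket{P_\lambda}_M=\sum_{r=1}^Me(\ell_r)\;\ket{P_\lambda}_M\,,\qquad\ell_r=\lambda_r+2(M-r)\,.
\end{equation}

Scalar products follow from Gauss--Jacobi quadrature \cite[\S15.3]{Sze75}. Applied to $\sigma q$, with $\deg q\leqslant2N-3$, it reads
\begin{equation}\label{eq:gauss}
C_N\sum_{j=1}^N\frac{q(x_j)}{p'(x_j)^2}=\int_0^1q\,w_{a+1,b+1}\,\D x\,,\qquad C_N\equiv(2N+a+b+1)\,h_{a,b}(N)\,,
\end{equation}
where $h_{a,b}(N)=\int_0^1p^2\,w_{a,b}\,\D x$. If $f,f'$ are real and of degree at most $N-2M$ in each variable, then \eqref{eq:gauss} applies to each variable of $\Delta^4ff'$. This gives
\begin{equation}\label{eq:iso}
{}_M\langle f\ket{f'}_M=C_N^{-M}\,(f,f')\,,
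\end{equation}
with the scalar product \eqref{eq:sp} of the family $P_\lambda$.

\subsection{Ground state from wedges}\label{sec:gs}

We claim that \emph{for $M\leqslant N/2$ the vector $\ket1_M$ is the unique lowest state with $M$ spins down, with a gap of at least $\gamma$ in that sector}. For $M=N/2$ the ground state is known \cite{TS15,BFG16}. We give a proof for all $M$ by freezing \cite{Pol93}, using the triangular action on wedges \cite{Ugl96} and their evaluation at the sites, as in \cite{LS22} for the periodic chain.

Let $\mathcal F$ be the space of polynomials in $z_1,\dots,z_N$, with values in the $M$-magnon sector, on which the coordinate exchange $s_{ij}$ equals $-P_{ij}$. It has a basis of wedges
\begin{equation*}
z^{k_1}\ket\downarrow\wedge\dots\wedge z^{k_M}\ket\downarrow\wedge z^{k_{M+1}}\ket\uparrow\wedge\dots\wedge z^{k_N}\ket\uparrow\,,
\end{equation*}
with strictly decreasing nonnegative exponents for each spin direction. Evaluation at $z=x$ maps $\mathcal F$ onto the $M$-magnon sector. Indeed, one can multiply any spin vector by a polynomial that is $1$ at $x$ and $0$ at its other permutations, and then antisymmetrise. Consider
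\begin{equation}\label{eq:lift}
\widehat H\equiv\sum_{i<j}\sigma(z_i,z_j)\biggl[\frac{1-s_{ij}}{(z_i-z_j)^2}-\frac{\partial_{z_i}-\partial_{z_j}}{z_i-z_j}\biggr]-\frac12\sum_i\bigl(\tau_{a,b}(z_i)+(N-1)\,\sigma'(z_i)\bigr)\,\partial_{z_i}\,.
\end{equation}
By \eqref{eq:zeros} the coefficient of each $\partial_{z_i}$ vanishes at $z=x$. So evaluation intertwines $\widehat H$ with $\sum_{i<j}V(x_i,x_j)(1+P_{ij})=H+\text{constant}$.

For $k\geqslant l$ the square bracket in \eqref{eq:lift} sends $z_i^kz_j^l$ to
\begin{equation*}
l\,z_i^{k-1}z_j^{l-1}-\sum_{r=1}^{k-l-1}(k-l-r)\,z_i^{k-1-r}z_j^{l-1+r}\,.
\end{equation*}
The top-degree part of $\sigma(z_i,z_j)$ is $-z_iz_j$, and $\widehat H$ commutes with permutations. Hence $\widehat H$ preserves $\mathcal F$ and is triangular on wedges: an off-diagonal term either lowers $\sum_ik_i$, or preserves it and lowers $\sum_ik_i^2$. If $k_1^+\geqslant\dots\geqslant k_N^+$ are the sorted exponents, the diagonal entry is
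\begin{equation*}
(N-1+\gamma)\sum_ik_i-\sum_{i<j}\min(k_i,k_j)=\sum_i(N-i+\gamma)\,k_i^+\,.
\end{equation*}
It is smallest for the packed wedge, with exponents $0,\dots,M-1$ and $0,\dots,N-M-1$, and exceeds this value by at least $\gamma$ for any other wedge. The packed wedge is an eigenvector, being the only wedge of minimal degree. Its evaluation has components
\begin{equation*}
\operatorname{sgn}(I)\,\Delta(x_I)\,\Delta(x_{I^{\mathrm c}})=\frac{\Delta(x)}{\prod_{i\in I,\,j\notin I}(x_i-x_j)}=(-1)^{M(M-1)/2}\,\Delta(x)\,\psi(I)\,,
\end{equation*}
where $\operatorname{sgn}(I)$ is the sign of the shuffle $(I,I^{\mathrm c})$. It is therefore a nonzero multiple of $\ket1_M$.

Now truncate $\mathcal F$ at a degree high enough for evaluation to remain surjective. The characteristic polynomial of $H+\text{constant}$ divides that of $\widehat H$, which proves the claim. For $M=N/2$ the packed wedge is a singlet. Every spin multiplet meets that sector, so it gives the unique ground state of the chain.

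\section{Correlation functions at finite size}\label{sec:finite}

Fix $n\leqslant M\leqslant N/2$ and put $M'\equiv M-n$. For a set $J$ of $n$ sites write $S^\pm_J\equiv\prod_{j\in J}S_j^\pm$. Directly from \eqref{eq:vec},
\begin{equation}\label{eq:flip}
S_J^+\,\ket1_M=\psi(J)\,\ket{\Pi(\,\cdot\,;x_J,x_J)}_{M'}\,,\qquad\Pi(u;y)\equiv\prod_{r=1}^{M'}\prod_{s=1}^{2n}(y_s-u_r)\,.
\end{equation}
The variables $y_s$ are the positions of $2n$ spinons. Each spin flip creates two of them at the same site.

\subsection{From magnons to spinons}

For a partition $M'\geqslant\mu_1\geqslant\dots\geqslant\mu_{2n}\geqslant0$, let $\mu^*$ be the conjugate of $(M'-\mu_{2n},\dots,M'-\mu_1)$. The dual Cauchy identity \cite{Ser97,Mim01} states that
\begin{equation}\label{eq:cauchy}
\Pi(u;y)=\sum_\mu(-1)^{|\mu|}\,P_{\mu^*}(u)\,Q_\mu(y)\,.
\end{equation}
We recall the proof in our conventions. In $\Pi^{-1}(\mathcal L_u+2\widetilde{\mathcal L}_y)\,\Pi$, each triple $\{u_r,u_{r'},y_s\}$ contributes $-4$ and each triple $\{u_r,y_s,y_{s'}\}$ contributes $-2$, by \eqref{eq:elem}. Each pair $\{u_r,y_s\}$ contributes $-2\gamma-2$, because $2\,\tau_{a/2,b/2}=\tau_{a+1,b+1}$. The total is a constant, so the coefficient of $Q_\mu(y)$ in $\Pi$ is an eigenfunction of $\mathcal L$.

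Expanding $\Pi$ in powers of the $y_s$ shows that the coefficient of $m_\nu(y)$ is a product of elementary symmetric polynomials, equal to $(-1)^{|\nu|}(m_{\nu^*}(u)+\text{lower})$. The map $\nu\mapsto\nu^*$ reverses the order, since
\begin{equation*}
\nu^*_1+\dots+\nu_r^*=\min_{0\leqslant k\leqslant2n}\Bigl[\sum_{s\leqslant k}(M'-\nu_s)+r\,(2n-k)\Bigr]\,.
\end{equation*}
Only those $m_\nu$ with $\nu$ equal to or higher than $\mu$ contain $Q_\mu$. The coefficient of $Q_\mu$ is therefore $(-1)^{|\mu|}(m_{\mu^*}+\text{lower})$, and \eqref{eq:cauchy} follows from the uniqueness of such eigenfunctions.

It remains to express the energy and norm of $\ket{P_{\mu^*}}_{M'}$ through the spinons. Define their quantum numbers and dispersion by
\begin{equation}
\kappa_s\equiv\mu_s+n-\frac s2\,,\qquad\varepsilon(\kappa)\equiv\kappa\,(\kappa+\gamma)\,,\qquad\varepsilon_N\equiv\varepsilon\Bigl(\frac N2\Bigr)+\varepsilon\Bigl(\frac{N-1}2\Bigr)\,.
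\end{equation}
In Appendix~\ref{app:norms} we show that the energy relative to $E_M$ is
\begin{equation}\label{eq:omega}
\omega_\mu=n\,\varepsilon_N-\sum_{s=1}^{2n}\varepsilon(\kappa_s)\,,
\end{equation}
and that, with $\|1\|_M$ the norm of $P_0=1$ in $M$ variables,
\begin{equation}\label{eq:dualnorm}
\frac{\|P_{\mu^*}\|^2\,\|Q_\mu\|^2}{\|1\|_M^2}=\prod_{s=1}^{2n}v(\kappa_s)\,,\qquad v(\kappa)\equiv\frac{\Gamma(M-\kappa)\,\Gamma(M+\kappa+\gamma)}{\Gamma(M-\kappa+\frac12)\,\Gamma(M+\kappa+\gamma+\frac12)}\,.
\end{equation}

\subsection{Multi-spin correlations}

Since $\mu^*_1\leqslant2n\leqslant N-2M'$, both \eqref{eq:eig} and \eqref{eq:iso} apply to all terms of \eqref{eq:cauchy}. Thus \eqref{eq:cauchy} expands \eqref{eq:flip} in orthogonal eigenvectors. Using \eqref{eq:omega}--\eqref{eq:dualnorm} we arrive at our first result: \emph{for any two sets $I,J$ of $n\leqslant M$ sites,}
\begin{equation}\label{eq:multi}
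\langle S_I^-(t)\,S_J^+\rangle=C_N^n\,\psi(I)\,\psi(J)\sum_\mu\frac{Q_\mu(x_I,x_I)\,Q_\mu(x_J,x_J)}{\|Q_\mu\|^2}\;\E^{-\I\omega_\mu t}\,\prod_{s=1}^{2n}v(\kappa_s)\,,
\end{equation}
\emph{where the sum runs over $M-n\geqslant\mu_1\geqslant\dots\geqslant\mu_{2n}\geqslant0$.}

The sets $I$ and $J$ may overlap. The operators $1,S^-,S^+,S^-S^+$ span the algebra of one site, so the $S_I^-S_J^+$ span all operators on the chain. Their expectation values vanish unless $\#I=\#J\leqslant M$. Hence \eqref{eq:multi} at $t=0$ determines every equal-time correlation.

\subsection{Two-point function}

For $n=1$ we have $\kappa_1=\mu_1+\frac12$ and $\kappa_2=\mu_2$, and we can eliminate the polynomials $Q_\mu$. Let $\mathbf F(\,\cdot\,,\cdot\,;c;y)\equiv{}_2F_1(\,\cdot\,,\cdot\,;c;y)/\Gamma(c)$ and $F_\kappa(y)\equiv\mathbf F(-\kappa,\kappa+\gamma;\frac a2+1;y)$. Define
\begin{equation}\label{eq:phi}
\varphi_\mu(y)\equiv(1-y)^{-(b+1)/2}\int_0^1\frac{s^{a/2}\,(1-sy)^{b/2}}{\sqrt{1-s}}\;F_{\kappa_1}(sy)\,F_{\kappa_2}(sy)\,\D s\,.
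\end{equation}
For the family $Q_\mu$, formula \eqref{eq:eval} gives $\mathcal E(0)=\Gamma(\frac a2+1)\,\Gamma(\frac{a+3}2)/\sqrt\pi$. The case $g=1/2$ of \eqref{eq:abel} in Appendix~\ref{app:diag} then says that
\begin{equation*}
Q_\mu(y,y)=Q_\mu(0,0)\,\mathcal E(0)\,\varphi_\mu(y)=(-1)^{|\mu|}\,\mathcal E(\mu)\,\varphi_\mu(y)\,.
\end{equation*}
In $\mathcal E(\mu)^2/\|Q_\mu\|^2$ the gamma functions of each $d$ reduce to $d$ itself, and the product of the two values of $d$ is $\varepsilon(\kappa_1)-\varepsilon(\kappa_2)$. Substituting in \eqref{eq:multi} gives the \emph{dynamical correlation function of the finite chain},
\begin{equation}\label{eq:twopoint}
G_{ij}(t)=\frac{C_N}{p'(x_i)\,p'(x_j)}\sum_{M>\mu_1\geqslant\mu_2\geqslant0}\bigl(\varepsilon(\kappa_1)-\varepsilon(\kappa_2)\bigr)\,\varpi(\kappa_1)\,\varpi(\kappa_2)\;\varphi_\mu(x_i)\,\varphi_\mu(x_j)\;\E^{-\I\omega_\mu t}\,,
\end{equation}
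where
\begin{equation}
\varpi(\kappa)\equiv(2\kappa+\gamma)\,\frac{\Gamma(\kappa+\frac a2+1)\,\Gamma(\kappa+\gamma)}{\Gamma(\kappa+1)\,\Gamma(\kappa+\frac b2+1)}\;v(\kappa)\,.
\end{equation}

For example, take $N=4$, $M=2$ and $a=b=0$. The three polynomials $Q_\mu(y,y)$ are $1$, $2y-1$ and $(y-\frac12)^2+\frac1{20}$, with $\|Q_\mu\|^2=\frac16,\frac1{60},\frac3{2800}$. Summing over sites with \eqref{eq:gauss},
\begin{equation*}
\sum_jG_{jj}(t)=\tfrac29\,\E^{-9\I t}+\tfrac79\,\E^{-6\I t}+\E^{-4\I t}\,.
\end{equation*}
The weights add up to $M=2$, as they must.

\subsection{Polychronakos--Frahm chains}

Two other well-studied chains have hamiltonian $\sum_{i<j}\sigma(u_i,u_j)\,(u_i-u_j)^{-2}(P_{ij}-1)$, with $u_j$ the zeros of the monic orthogonal polynomial $p$ of degree $N$ for a weight $w$:
\begin{itemize}
\item the Polychronakos--Frahm chain \cite{Pol93,Fra93}, with $w=\E^{-u^2/2}$ and $\sigma=1$;
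\item its version with reflections \cite{YT96}, with $w=u^a\,\E^{-u}$ and $\sigma(u,u')=(u+u')/2$.
\end{itemize}
\emph{For both chains \eqref{eq:multi} holds, with $Q_\mu$ the monic orthogonal polynomials for the weight $\Delta(y)\prod_s\sqrt{w(y_s)}$ on $y_1>\dots>y_{2n}$, and}
\begin{equation}\label{eq:PF}
C_N=\int p^2\,w\,\D u\,,\qquad v(\kappa)=\frac{\sqrt2\;\Gamma(M-\kappa)}{\Gamma(M-\kappa+\frac12)}\,,\qquad\varepsilon(\kappa)=\frac\kappa2\,.
\end{equation}
Indeed, these hamiltonians are the limits of $H/(2\gamma)$ for $x=\frac12+u/\sqrt{8a}$ with $a=b\to\infty$, and for $x=u/b$ with $b\to\infty$. The moments of the rescaled weights converge, hence so do $p$ and the $Q_\mu$. By Section~\ref{sec:gs} the rescaled gap is at least $1/2$, so the lowest state stays unique. The combination $(\int p^2w)^n\,\psi(I)\,\psi(J)\,Q_\mu Q_\mu/\|Q_\mu\|^2$ is unchanged by these affine substitutions and by multiplying $w$ by a constant. Finally, $\sqrt{2N+2\gamma-1}\;v(\kappa)$ and $\varepsilon(\kappa)/(2\gamma)$ tend to the functions in \eqref{eq:PF}.

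\section{Semi-infinite chain}\label{sec:semi}

Standard facts about Bessel functions used in this section can be found in \cite{Wat44}.

\subsection{Thermodynamic limit}

We now prove \eqref{eq:main}. Fix $a,b,i,j$ and let $N\to\infty$ with $M/N\to\rho>0$. For fixed $\alpha>-1$ and $c$, dominated convergence in the hypergeometric series gives the Mehler--Heine limit
\begin{equation}\label{eq:MH}
\mathbf F\Bigl(-kN,\,kN+c;\,\alpha+1;\,\frac{\xi^2}{4N^2}\Bigr)\longrightarrow\Bigl(\frac{k\xi}{2}\Bigr)^{-\alpha}J_\alpha(k\xi)\,,
\end{equation}
uniformly for $0\leqslant k\leqslant1$ and bounded complex $\xi$. First apply it to
\begin{equation*}
p(y)=(-1)^N\,\frac{\Gamma(N+a+1)\,\Gamma(N+a+b+1)}{\Gamma(2N+a+b+1)}\;\mathbf F(-N,N+a+b+1;a+1;y)\,.
\end{equation*}
Zeros and derivatives converge too, so $N\theta_j\to\xi_j$ and
\begin{equation}\label{eq:lim1}
\frac{\sqrt{C_N}}{p'(x_j)}=(-1)^{N+1}\,N^{-a-2}\,\frac{(\xi_j/2)^{a+1}}{J_{a+1}(\xi_j)}\,\bigl(1+o(1)\bigr)\,.
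\end{equation}
In particular, the couplings of $H/N^2$ tend to $(\xi_i-\xi_j)^{-2}+(\xi_i+\xi_j)^{-2}$. The equally spaced cases are $\xi_j=\pi(j-\frac12)$ for $a=-\frac12$ and $\xi_j=\pi j$ for $a=\frac12$.

Next put $k_s=\kappa_s/N$ and apply \eqref{eq:MH} to \eqref{eq:phi}. After substituting $s=r^2/\xi_j^2$ we find, uniformly in $\mu$,
\begin{equation}\label{eq:lim2}
\varphi_\mu(x_j)=(k_1k_2)^{-a/2}\,(\xi_j/2)^{-a-1}\,B_k(\xi_j)+o(1)\,.
\end{equation}
The main term extends continuously to $k_s=0$, so the $\varphi_\mu(x_j)$ are uniformly bounded. Moreover $\omega_\mu/N^2=\frac12-k_1^2-k_2^2+O(1/N)$. Lastly, Stirling's formula gives
\begin{equation}\label{eq:lim3}
\varpi(kN)=\frac{2N^a\,k^{a+1}}{\sqrt{\rho^2-k^2}}\,\bigl(1+o(1)\bigr)\,,\qquad \varpi(\kappa)\leqslant C\,N^a\sqrt{\frac{N}{M-\kappa}}\,.
\end{equation}
The first estimate is locally uniform in $0<k<\rho$, and the second holds for all $0\leqslant\kappa\leqslant M-\frac12$.

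For bounded $t$, each term of $G_{ij}(t/N^2)$ is thus $O\bigl(N^{-1}(M-\kappa_1)^{-1/2}(M-\kappa_2)^{-1/2}\bigr)$. The terms with some $\kappa_s$ within $\delta N$ of $0$ or $M$ contribute $O(\sqrt\delta)$ in the limit. The remaining terms form a Riemann sum for \eqref{eq:main}, by \eqref{eq:lim1}--\eqref{eq:lim3}. Letting $\delta\to0$ completes the proof. The limit does not depend on the parameter $b$ of the far end.

\subsection{Long times}

From now on $\rho=1/2$. Define the amplitudes
\begin{equation}\label{eq:ampl}
Z_j\equiv\frac{1}{J_{a+1}(\xi_j)}\int_0^{\xi_j}J_a(r)\,\D r\,,\qquad Y_j\equiv\Bigl(\frac{\xi_j}{2}\Bigr)^{(a+1)/2}\,\frac{J_{(a+1)/2}(\xi_j/2)}{J_{a+1}(\xi_j)}\,.
\end{equation}
We will show that \emph{for fixed $i,j$ and $t\to+\infty$,}
\begin{equation}\label{eq:longtime}
\mathcal G_{ij}(t)=\frac{g_0(t)}{t^2}+\E^{-\I t/4}\,\frac{g_1(t)}{t^{(a+3)/2}}+\E^{-\I t/2}\,\frac{g_2(t)}{t^{a+3}}\,,
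\end{equation}
\emph{where $g_0,g_1,g_2$ have asymptotic expansions in nonnegative integer powers of $1/t$, and}
\begin{equation}\label{eq:leading}
g_0(\infty)=-Z_iZ_j\,,\qquad g_1(\infty)=\frac{\pi^{3/2}\,\E^{\I\pi(a+1)/4}}{\Gamma(\frac a2+1)}\;Y_iY_j\,.
\end{equation}

Set $r_s=k_s^2$ and write $B_k(\xi_j)/J_{a+1}(\xi_j)=(r_1r_2)^{a/4}\,f_j(r_1,r_2)$. By \eqref{eq:B}, $f_j$ is entire, and it and its derivatives are $O\bigl(\exp C(\sqrt{|r_1|}+\sqrt{|r_2|})\bigr)$. Two of its values are
\begin{equation}\label{eq:corners}
f_j(\tfrac14,\tfrac14)=2^a\,Z_j\,,\qquad f_j(\tfrac14,0)=\frac{2^{(a+1)/2}\sqrt\pi}{\Gamma(\frac a2+1)}\,Y_j\,.
\end{equation}
The first is the identity
\begin{equation}\label{eq:Bstar}
B_*(\xi)\equiv B_{(1/2,\,1/2)}(\xi)=\int_0^\xi J_a(r)\,\D r\,,
\end{equation}
which follows by termwise integration of
\begin{equation*}
J_{a/2}(r/2)^2=\sum_{l\geqslant0}\frac{(-1)^l\,\Gamma(a+2l+1)\,(r/4)^{a+2l}}{l!\;\Gamma(\frac a2+l+1)^2\,\Gamma(a+l+1)}\,.
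\end{equation*}
The second is Sonine's integral $\int_0^\xi J_\nu(kr)\,r^{\nu+1}(\xi^2-r^2)^{-1/2}\,\D r=\sqrt{\pi/(2k)}\;\xi^{\nu+1/2}J_{\nu+1/2}(k\xi)$.

In these variables \eqref{eq:main} becomes
\begin{equation*}
\mathcal G_{ij}(t)=\int_0^{1/4}\!\D r_1\int_0^{r_1}\!\D r_2\;(r_1-r_2)\,W(r_1)\,W(r_2)\,f_i\,f_j\,,\qquad W(r)\equiv\frac{r^{a/2}\,\E^{-\I t(1/4-r)}}{\sqrt{1/4-r}}\,.
\end{equation*}
For $t>0$, $W$ continues analytically to the upper half plane. It decays exponentially along vertical rays and has integrable singularities at $0$ and $\frac14$. So we may replace the $r_1$-integral by $\int_0^{\I\infty}-\int_{1/4}^{1/4+\I\infty}$. On the first ray we keep the straight path from $0$ to $r_1$ for $r_2$. On the second we replace it by $\int_0^{\I\infty}-\int_{r_1}^{r_1+\I\infty}$. As $s\downarrow0$,
\begin{equation*}
W(\tfrac14+\I s)\sim2^{-a}\,\E^{\I\pi/4}\,s^{-1/2}\,\E^{-ts}\,,\qquad W(\I s)\sim2\,\E^{\I\pi a/4}\,\E^{-\I t/4}\,s^{a/2}\,\E^{-ts}\,,
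\end{equation*}
and the omitted factors are smooth, independent of $t$ and of at most polynomial growth. We are left with three Laplace integrals over cones in $(s_1,s_2)$. Rescaling $s\mapsto s/t$ and using Taylor's formula gives their asymptotic expansions.
\begin{itemize}
\item For $r_1=\frac14+\I s_1$ and $r_2=\frac14+\I s_2$ with $s_1<s_2$, the leading term is
\begin{equation*}
-Z_iZ_j\iint_{0<s_1<s_2}\frac{s_2-s_1}{\sqrt{s_1s_2}}\;\E^{-t(s_1+s_2)}\,\D s_1\D s_2=-\frac{Z_iZ_j}{t^2}\,.
\end{equation*}
\item For $r_1=\frac14+\I s_1$ and $r_2=\I s_2$, it is
\begin{equation*}
2^{-a-1}\,\E^{\I\pi(a+1)/4}\,\sqrt\pi\;\Gamma(\tfrac a2+1)\,f_i(\tfrac14,0)\,f_j(\tfrac14,0)\;\E^{-\I t/4}\,t^{-(a+3)/2}\,.
\end{equation*}
\item For $r_1=\I s_1$ and $r_2=\I s_2$ with $s_2<s_1$, the factor $(s_1-s_2)(s_1s_2)^{a/2}\,\D s_1\D s_2$ produces $\E^{-\I t/2}\,t^{-a-3}$.
\end{itemize}
Together with \eqref{eq:corners} this proves \eqref{eq:longtime}--\eqref{eq:leading}.

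Both leading amplitudes are nonzero for the end spin. All $Z_j\neq0$ because $B_*$ is the integral of a square. For $Y_1$, let $j_\nu$ be the first positive zero of $J_\nu$. For $\nu>0$, $j_\nu^2$ is the minimum of $\int_0^1(f'^2+\nu^2f^2/r^2)\,r\,\D r\big/\!\int_0^1f^2\,r\,\D r$ subject to $f(1)=0$, whence $j_{2\nu}\leqslant2j_\nu$. By interlacing, $\xi_1<j_{a+1}\leqslant2\,j_{(a+1)/2}$, and so $Y_1>0$.

Thus for $a<1$ the autocorrelation of the end spin is dominated by its oscillating part. It decays as $t^{-5/4}$ for $\xi_j=\pi(j-\frac12)$ and as $t^{-7/4}$ for $\xi_j=\pi j$. This confirms, for \eqref{eq:H}, the undamped oscillation at the band-edge frequency that \cite{ERXP16} associate with integrability. In contrast to the short-range models considered there, the exponent is not fixed by the bulk. The reason is visible in \eqref{eq:B}: a slow spinon is a Bessel wave of index $a/2$, as for a particle that feels an inverse-square potential from the boundary.

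\subsection{Conformal regime}

Finally we pass to imaginary time $t=-\I T$. \emph{For every $R>0$, as $T\to\infty$,}
\begin{equation}\label{eq:conformal}
\mathcal G_{ij}(-\I T)=\frac{Z_i\,Z_j\;\bigl(1+o(1)\bigr)}{\sqrt{\bigl(T^2+(\xi_i-\xi_j)^2\bigr)\bigl(T^2+(\xi_i+\xi_j)^2\bigr)}}\qquad\text{\emph{uniformly for }}\xi_i,\xi_j\leqslant R\,T\,.
\end{equation}

To prove this, substitute $q_s=T(\frac14-k_s^2)$ in \eqref{eq:main}:
\begin{equation}\label{eq:scaled}
\frac{T^2\,\mathcal G_{ij}(-\I T)}{Z_iZ_j}=\iint_{0<q_1<q_2<T/4}\frac{q_2-q_1}{\sqrt{q_1q_2}}\;\E^{-q_1-q_2}\;\frac{B_k(\xi_i)\,B_k(\xi_j)}{B_*(\xi_i)\,B_*(\xi_j)}\;\D q_1\D q_2\,.
\end{equation}
Since $a/2>-1/2$ we have $|J_{a/2}(z)|\leqslant Cz^{-1/2}$ for $z>0$, so $|B_k(\xi)|\leqslant C'(k_1k_2)^{-1/2}$. The function $B_*$ is positive and tends to $1$ by \eqref{eq:Bstar}, so it is bounded below on $[\xi_1,\infty)$. Going back to the variables $k_s$, we see that the region $k_2<1/4$ contributes $O(T^2\E^{-3T/16})$. On the remaining region the last fraction in \eqref{eq:scaled} is bounded, and dominated convergence applies.

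For uniformity it suffices to consider sequences along which $\xi_i/T\to X$ and $\xi_j/T\to X'$, with each of $i,j$ either constant or tending to infinity. Fix $q_1,q_2$ and put $q\equiv q_2-q_1$. Then $k_1,k_2\to\frac12$ and $(k_1-k_2)\,\xi_i\to qX$. We claim that $B_k(\xi_i)/B_*(\xi_i)\to J_0(qX)$. For constant $i$ we have $X=0$, and this is just continuity in $k$. If $\xi=\xi_i\to\infty$, the large-argument form of $J_{a/2}$ and bounded convergence give
\begin{equation*}
B_k(\xi)=\frac2\pi\int_0^1\frac{\cos\bigl[(k_1-k_2)\xi s\bigr]+\cos\bigl[(k_1+k_2)\xi s-\frac\pi2(a+1)\bigr]}{\sqrt{1-s^2}}\,\D s+o(1)\,.
\end{equation*}
The second cosine drops out by the Riemann--Lebesgue lemma, and the first yields $J_0(qX)$.

Integrating over $q_1+q_2$ at fixed $q$, we find that \eqref{eq:scaled} tends to
\begin{align*}
\int_0^\infty q\,K_0(q)\,J_0(qX)\,J_0(qX')\,\D q&=\frac1\pi\int_0^\pi\frac{\D\phi}{1+X^2+X'^2-2XX'\cos\phi}\\
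&=\frac{1}{\sqrt{\bigl(1+(X-X')^2\bigr)\bigl(1+(X+X')^2\bigr)}}\,.
\end{align*}
Here we used the product formula for $J_0$ and $\int_0^\infty q\,K_0(q)\,J_0(qr)\,\D q=(1+r^2)^{-1}$. This proves \eqref{eq:conformal}.

For large $j$ we have $\xi_j\sim\pi j$ and $Z_j\sim(-1)^{j-1}\sqrt{\pi\xi_j/2}$. So \eqref{eq:conformal} is the staggered correlation function predicted by boundary conformal field theory \cite{EA92}; compare (2.12) of \cite{SMM+22} at Luttinger parameter $1/2$. When $i$ is fixed and $j$ grows in proportion to $T$, the decay is $T^{-3/2}$. When both grow in proportion to $T$, it is $T^{-1}$. The same formula holds down to the first site, with all lattice effects contained in the positions $\xi_j$ and the amplitudes $Z_j$.

\appendix

\section{Norms and energies in terms of spinons}\label{app:norms}

Here we prove \eqref{eq:omega} and \eqref{eq:dualnorm} at fixed $M$. Both are trivial for $n=0$. We show that they are compatible with two moves: lowering one $\kappa_s$ by $1$, and deleting $\kappa_1,\kappa_2$ when $\mu_1=\mu_2=M'$. Every $\mu$ arises from $(M',\dots,M')$ by moves of the first kind, and the second move reduces $n$ by one. The two formulas then follow by induction on $n$.

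\subsection{Strings}

Put $\kappa_0\equiv M$ and $\kappa_{2n+1}\equiv-\frac12$. The numbers $\ell_r=\mu_r^*+2(M'-r)$ form $2n+1$ strings, some of which may be empty:
\begin{equation}\label{eq:strings}
\{\,2\kappa_{s+1}+1,\;2\kappa_{s+1}+3,\;\dots,\;2\kappa_s-2\,\}\,,\qquad0\leqslant s\leqslant2n\,.
\end{equation}
As $\chi_2(d)=(d+1)/(d-1)$, the factors $\chi_2(|\ell-\ell'|)\,\chi_2(\ell+\ell'+2\gamma+1)$ in \eqref{eq:norm} telescope when $\ell'$ runs over a string. Their product over \eqref{eq:strings} is
\begin{equation}\label{eq:telescope}
\biggl(\frac{\ell-2\kappa_{s+1}}{\ell-2\kappa_s+1}\biggr)^{\!\pm1}\,\frac{\ell+2\kappa_s+2\gamma}{\ell+2\kappa_{s+1}+2\gamma+1}\,,
\end{equation}
with the upper sign if $\ell$ lies above the string. A quantum number $\kappa'$ separating two strings on the same side of $\ell$ therefore contributes
\begin{equation}
\eta(\ell,\kappa')\equiv\biggl(\frac{\ell-2\kappa'}{\ell-2\kappa'+1}\biggr)^{\!\pm1}\,\frac{\ell+2\kappa'+2\gamma}{\ell+2\kappa'+2\gamma+1}\,.
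\end{equation}

Abbreviate $h\equiv h_{a+1,b+1}$, $\tilde h\equiv h_{a/2,b/2}$ and $\tilde\chi\equiv\chi_{1/2}$. By \eqref{eq:norm},
\begin{equation*}
\|Q_\mu\|^2=\prod_s\tilde h(\kappa_s)\prod_{s<s'}\tilde\chi(\kappa_s-\kappa_{s'})\,\tilde\chi(\kappa_s+\kappa_{s'}+\gamma)\,.
\end{equation*}
We will need the relations
\begin{gather}
\frac{h_{\alpha,\beta}(\ell)}{h_{\alpha,\beta}(\ell-1)}=\frac{\ell\,(\ell+\alpha)(\ell+\beta)(\ell+\alpha+\beta)}{(2\ell+\alpha+\beta-1)(2\ell+\alpha+\beta)^2(2\ell+\alpha+\beta+1)}\,,\label{eq:hratio}\\
\frac{\tilde\chi(d)}{\tilde\chi(d-1)}=c(d)\equiv\frac{(d-\frac12)^2}{d\,(d-1)}=c(1-d)\,,\qquad\tilde\chi(d)\,\tilde\chi(d+\tfrac12)=\frac{d}{d+\frac12}\,,\label{eq:chiratio}\\
e(\ell)=\varepsilon\Bigl(\frac\ell2\Bigr)+\varepsilon\Bigl(\frac{\ell+1}2\Bigr)-\varepsilon_N\,.\label{eq:esplit}
\end{gather}

\subsection{Lowering one quantum number}

Replacing $\kappa=\kappa_s$ by $\kappa-1$ moves a single $\ell$ from $2\kappa-2$ to $2\kappa-1$. By \eqref{eq:esplit} the energy increases by $\varepsilon(\kappa)-\varepsilon(\kappa-1)$, in agreement with \eqref{eq:omega}.

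The other $\ell'$ form the strings \eqref{eq:strings}, except that string $s$ now ends at $2\kappa-4$. By \eqref{eq:telescope}, the factors $\chi_2$ involving the moving $\ell$ multiply to $\Phi(\ell)\prod_{\kappa'\neq\kappa}\eta(\ell,\kappa')$, where $\kappa'$ runs over the other spinons and
\begin{equation*}
\Phi(\ell)\equiv\frac{(\ell+1)\,(2M-1-\ell)\,(\ell+2M+2\gamma)\,(\ell+2\kappa+2\gamma-2)}{(\ell+2\gamma)\,(\ell-2\kappa+3)\,(2\kappa-\ell)\,(\ell+2\kappa+2\gamma+1)}\,.
\end{equation*}
Using \eqref{eq:hratio} we compute
\begin{align*}
\frac{h(2\kappa-1)\,\Phi(2\kappa-1)}{h(2\kappa-2)\,\Phi(2\kappa-2)}&=\frac{\tilde h(\kappa)}{\tilde h(\kappa-1)}\;\frac{(M-\kappa)(M+\kappa+\gamma-\frac12)}{(M-\kappa+\frac12)(M+\kappa+\gamma-1)}=\frac{\tilde h(\kappa)}{\tilde h(\kappa-1)}\;\frac{v(\kappa-1)}{v(\kappa)}\,,\\
\frac{\eta(2\kappa-1,\kappa')}{\eta(2\kappa-2,\kappa')}&=c(\kappa-\kappa')^{\pm1}\;c(\kappa+\kappa'+\gamma)\,,
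\end{align*}
with the upper sign for $\kappa'<\kappa$. By \eqref{eq:chiratio} the factors $\tilde h$ and $c$ cancel the change in $\|Q_\mu\|^2$. So both sides of \eqref{eq:dualnorm} are multiplied by $v(\kappa-1)/v(\kappa)$.

\subsection{Deleting two spinons}

If $\mu_1=\mu_2=M'$ then $\kappa_1=M-\frac12$ and $\kappa_2=M-1$. Deleting them leaves the other $\kappa_s$ unchanged and adds a magnon with $\ell=2M-2$. The energy changes by $e(2M-2)=\varepsilon(\kappa_1)+\varepsilon(\kappa_2)-\varepsilon_N$, again in agreement with \eqref{eq:omega}.

Put $\zeta\equiv2M-2+\gamma$ and $\Gamma_*\equiv\Gamma(2M)\,\Gamma(2M+a)\,\Gamma(2M+b)\,\Gamma(2M+2\gamma-2)$. By \eqref{eq:telescope}, $\|P_{\mu^*}\|^2$ is multiplied by $\prod_{s>2}\eta(2M-2,\kappa_s)$ times
\begin{equation}\label{eq:gain}
h(2M-2)\,\frac{(2M-1)\,2\zeta}{2M-2+2\gamma}=\frac{\Gamma_*}{\Gamma(2\zeta)\,\Gamma(2\zeta+2)}\,.
\end{equation}
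By the second identity in \eqref{eq:chiratio}, $\|Q_\mu\|^2$ is divided by the same product of $\eta$'s times
\begin{equation}\label{eq:loss}
\tilde h(M-\tfrac12)\,\tilde h(M-1)\,\tilde\chi(\tfrac12)\,\tilde\chi(\zeta+\tfrac12)=\frac{4\,\Gamma_*}{\Gamma(2\zeta)\,\Gamma(2\zeta+3)}\,,
\end{equation}
where we used the duplication formula. The ratio of \eqref{eq:loss} to \eqref{eq:gain} is $2/(\zeta+1)=v(M-\frac12)\,v(M-1)$. So both sides of \eqref{eq:dualnorm} are divided by the same number, which completes the proof.

\section{Two-variable Jacobi polynomials on the diagonal}\label{app:diag}

Fix $\alpha,\beta$ as in Section~\ref{sec:formalism}, take $L=2$, and drop $\alpha,\beta$ from the notation. Write $P^g_\mu\equiv P_\mu^{(\alpha,\beta,g)}$, $f^g_\mu(y)\equiv P^g_\mu(y,y)/P^g_\mu(0,0)$ and $F_\kappa(y)\equiv\mathbf F(-\kappa,\kappa+\alpha+\beta+1;\alpha+1;y)$. We prove that \emph{for $g>0$ and $0\leqslant y<1$,}
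\begin{equation}\label{eq:abel}
(1-y)^{\beta+g}\,f^g_\mu(y)=\frac{\Gamma(\alpha+1)\,\Gamma(\alpha+g+1)}{\Gamma(g)}\int_0^1s^\alpha(1-s)^{g-1}(1-sy)^\beta\,F_{\mu_1+g}(sy)\,F_{\mu_2}(sy)\,\D s\,.
\end{equation}
We first treat integer $g$, using the raising operator of Koornwinder and Sprinkhuizen-Kuyper \cite{Koo74,Spr76}, and then interpolate.

\subsection{Integer coupling}

Let $\delta\equiv y_1-y_2$ and $D_-\equiv D(y_1)-D(y_2)$. For an integer $g\geqslant0$ and a symmetric polynomial $f$, set
\begin{equation}\label{eq:raise}
R_gf\equiv\delta^{-2g}D_-\bigl(\delta^{2g+1}f\bigr)=\delta\,D_-f+(2g+1)\sum_{s=1}^2\bigl(2\,\sigma(y_s)\,\partial_{y_s}+\tau(y_s)+g\,\sigma'(y_s)\bigr)f\,.
\end{equation}
This is again a symmetric polynomial. Since $D$ is symmetric for the weight $w$, the scalar products \eqref{eq:sp} at couplings $g$ and $g+1$ obey
\begin{equation*}
(R_gf,\,f')_g=(f,\,\delta^{-1}D_-f')_{g+1}\,.
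\end{equation*}
For two variables the order on partitions compares the degree in one variable and the total degree. The operator $R_g$ raises each by at most one, and $\delta^{-1}D_-$ lowers each by at least one. So $R_gP_\mu^{g+1}$ is a combination of $m_{(\mu_1+1,\mu_2)}$ and lower monomials, and it is orthogonal to all of the latter. It is therefore a multiple of $P^g_{(\mu_1+1,\mu_2)}$.

On the diagonal, \eqref{eq:raise} reduces to a first-order operator in one variable. Using $(w\sigma)'=w\tau$,
\begin{equation*}
(R_gf)(y,y)=\frac{2\,(2g+1)}{w\,\sigma^g}\;\frac{\D}{\D y}\bigl[w\,\sigma^{g+1}f(y,y)\bigr]\,.
\end{equation*}
Fixing the constant of proportionality at $y=0$, we obtain
\begin{equation}\label{eq:step}
\frac{\D}{\D y}\bigl[w\,\sigma^{g+1}f^{g+1}_\mu\bigr]=(\alpha+g+1)\;w\,\sigma^g\,f^g_{(\mu_1+1,\mu_2)}\,.
\end{equation}
At $g=0$ the weight factorises and $P^0_\mu$ is a symmetrised product of one-variable Jacobi polynomials, so $f^0_\mu=\Gamma(\alpha+1)^2F_{\mu_1}F_{\mu_2}$. The bracket in \eqref{eq:step} vanishes at $y=0$. Integrating $g$ times gives
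\begin{equation*}
w(y)\,\sigma(y)^g\,f^g_\mu(y)=\frac{\Gamma(\alpha+g+1)}{\Gamma(\alpha+1)\,\Gamma(g)}\int_0^y(y-u)^{g-1}\,w(u)\,f^0_{(\mu_1+g,\mu_2)}(u)\,\D u\,,
\end{equation*}
which is \eqref{eq:abel} for positive integers $g$.

\subsection{Arbitrary coupling}

Fix $\mu$. Both sides of \eqref{eq:abel} are analytic in $|y|<1$, and each of their Taylor coefficients is a rational function of $g$ without poles in $g>0$. For the left-hand side this follows from Section~\ref{sec:formalism}. On the right-hand side, the coefficient of $y^r$ is $(\alpha+1)_r/(\alpha+g+1)_r$ times a polynomial in $g$. Rational functions that agree at all positive integers are equal, so \eqref{eq:abel} holds for all $g>0$.

\end{document}
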